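\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{question}[theorem]{Question}

\newcommand{\EE}{\mathbb E}
\newcommand{\FF}{\mathbb F}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\Cay}{Cay}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\lcm}{lcm}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\ip}{\langle}{\rangle}

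\title[Small subgroups and Alon's conjecture]{Small subgroups and Alon's conjecture\\ on Ramsey Cayley graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alon conjectured that every group of order $N$ has a Cayley graph whose clique and independence numbers are $O(\log N)$. We show that every group of order $N=2^a3^bm$, where $\gcd(m,6)=1$, has a Cayley graph in which both numbers are $O(\log N+a\log a+b\log b)$. This proves the conjecture whenever $2^a3^b\le N^{O(1/\log\log N)}$; the previous range for general groups, due to Schildkraut, was of size $(\log N)^{o(1)}$. Any wider range would improve the known bound for $\FF_2^a$ or $\FF_3^b$, where the conjecture remains open. We also prove the conjecture for the symmetric groups, answering a question of Schildkraut, and for all finite simple groups other than those of Lie type in characteristic $2$ or $3$.

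The main ingredient is a counting theorem for sets of small doubling in an arbitrary finite group. It shows that the factor $N^{O(\log\abs A)}$ in the count of Conlon, Fox, Pham, and Yepremyan is accounted for by the choice of one small subgroup. As a second application we determine, for every $N$ and up to a constant factor, how large the cliques and independent sets of a uniformly random Cayley graph on a group of order $N$ can typically be.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A set of vertices in a graph $\Gamma$ is \emph{homogeneous} if it is a clique or an independent set. Write $\hom(\Gamma)$ for the largest size of such a set. If $\Gamma$ has $N$ vertices, then $\hom(\Gamma)\ge\frac12\log_2N$ by the theorem of Erd\H{o}s and Szekeres \cite{ES}, and Erd\H{o}s \cite{Erdos} showed that random graphs meet this bound up to a constant factor. We call $\Gamma$ \emph{$C$-Ramsey} if $\hom(\Gamma)\le C\log_2N$.

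It is natural to ask whether Ramsey graphs can have prescribed symmetry. For a finite group $G$ and a set $S=S^{-1}\subset G\setminus\{1\}$, the \emph{Cayley graph} $\Cay(G,S)$ joins $x,y\in G$ when $xy^{-1}\in S$. To avoid trivialities, the ambient group will always have order at least $3$.

\begin{conjecture}[Alon \cite{Alon}]\label{conj:alon}
For some absolute constant $C$, there is a $C$-Ramsey Cayley graph on each finite group.
\end{conjecture}

Green \cite{Green} proved the conjecture for cyclic groups by choosing $S$ uniformly at random; see also \cite{GM}. He also showed that on $\FF_2^a$ this choice produces cliques of size $\Theta(\log N\log\log N)$, where $N=\abs G$. Conlon, Fox, Pham, and Yepremyan \cite{CFPY} proved that the bound $O(\log N\log\log N)$ holds in every group, improving the earlier $O(\log^2N)$ (see \cite{AO}). With a non-uniform choice of $S$, they proved the conjecture for abelian groups of order $2^a3^bm$ with $\gcd(m,6)=1$ and $2^a3^b\le(\log N)^{1/1000}$. The strongest results we know of for general groups are due to Schildkraut.

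\begin{theorem}[{\cite[Theorems 1.6 and 1.9]{Sch}}]\label{thm:sch}
Let $G$ be a group of sufficiently large order $N=2^a3^bm$, where $\gcd(m,6)=1$. Then $G$ has a $24000$-Ramsey Cayley graph in each of the following cases:
\begin{enumerate}[(a)]
\item $2^a3^b\le\exp(\exp((\log\log\log N)^{1/3}))$;
\item none of $(\ZZ/2\ZZ)^r$, $(\ZZ/3\ZZ)^r$ and $\ZZ/\lcm(1,\ldots,Q)\ZZ$ embeds in $G$, where
\[r=\lfloor\exp((\log\log\log N)^{1/3})\rfloor,\qquad Q=\lfloor\exp((\log\log N)^{1/27})\rfloor.\]
\end{enumerate}
\end{theorem}

Our main result applies to every finite group. We use the convention $0\log0=0$.

\begin{theorem}\label{thm:order}
Every group of order $N=2^a3^bm$, where $\gcd(m,6)=1$, has a Cayley graph $\Gamma$ with
\[\hom(\Gamma)=O(\log N+a\log a+b\log b).\]
In particular, Conjecture \ref{conj:alon} holds for the groups with $2^a3^b\le N^{O(1/\log\log N)}$.
\end{theorem}

The permitted size of $2^a3^b$ thus rises from $(\log N)^{o(1)}$ to $N^{O(1/\log\log N)}$. A condition on the order cannot go further without progress on vector spaces. Indeed, suppose that $\log(2^a3^b)$ grows faster than $\log N/\log\log N$, and put $k=\max(a,b)$. A $C$-Ramsey Cayley graph on $\FF_2^a\times\FF_3^b\times\ZZ/m\ZZ$ then restricts to a Cayley graph $\Gamma$ on $\FF_2^k$ or $\FF_3^k$ with $\hom(\Gamma)=o(k\log k)$. No such graphs are known, and we do not construct any here.

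Theorem \ref{thm:order} comes from a statement about small subgroups. For a group $G$ of order $N$, let $\sigma(G)$ be the number of subgroups of order at most $\log^2N$. Let $\sigma_p(G)$ be the number of these which are $p$-groups, including the trivial subgroup.

\begin{theorem}\label{thm:general}
Every group $G$ of order $N$ has a Cayley graph $\Gamma$ with
\[\hom(\Gamma)=O\big(\log N+\log\sigma_2(G)+\log\sigma_3(G)\big).\]
\end{theorem}

\begin{corollary}\label{cor:families}
Conjecture \ref{conj:alon} holds for the following families:
\begin{enumerate}[(a)]
\item the symmetric and alternating groups;
\item the finite simple groups, other than those of Lie type in characteristic $2$ or $3$;
\item the groups of order $N$ containing neither $(\ZZ/2\ZZ)^r$ nor $(\ZZ/3\ZZ)^r$, where
\[r=\lceil\sqrt{\log N}/\log\log N\rceil.\]
\end{enumerate}
\end{corollary}

Part (a) answers \cite[Question 12.7]{Sch}, where the symmetric groups are singled out because they violate every hypothesis of that paper's method. Part (c) removes the condition on cyclic subgroups from Theorem \ref{thm:sch}(b), and raises the forbidden rank from $(\log\log N)^{o(1)}$ to $(\log N)^{1/2-o(1)}$. In particular it answers \cite[Question 12.6]{Sch}, which concerns the groups $(\ZZ/\lcm(1,\ldots,2^{2^k})\ZZ)^k$. We do not track the implied constants, which are much larger than those in Theorem \ref{thm:sch}.

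\subsection{Uniformly random Cayley graphs}

In the \emph{uniformly random Cayley graph}, each set $\{x,x^{-1}\}$ with $x\ne1$ is placed in $S$ independently with probability $1/2$. Our method shows that this graph can fail to be Ramsey only if $G$ has very many small subgroups.

\begin{theorem}\label{thm:uniform}
Let $\Gamma$ be the uniformly random Cayley graph on a group $G$ of order $N$, and let $a$ be the largest exponent in the prime factorization of $N$. With probability $1-o(1)$ as $N\to\infty$,
\[\hom(\Gamma)=O(\log N+\log\sigma(G))=O(\log N+a\log a).\]
For each $N$, there is a group of order $N$ for which $\hom(\Gamma)=\Omega(\log N+a\log a)$ with probability $1-o(1)$.
\end{theorem}

For instance, almost all Cayley graphs on a symmetric group are $O(1)$-Ramsey.

\subsection{Sets of small doubling}

A set $A$ is a clique in $\Cay(G,S)$ exactly when $AA^{-1}\setminus\{1\}\subset S$. A union bound therefore requires a count of the sets with $AA^{-1}$ of a given size. The results of \cite{CFPY,Sch} rest on the following estimate.

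\begin{theorem}[{\cite[Theorem 1.2]{CFPY}}]\label{thm:cfpy}
There is an absolute constant $C$ such that a group of order $N$ has at most $N^{C(K+\log n)}(CK)^n$ subsets $A$ with $\abs A=n$ and $\abs{AA^{-1}}\le Kn$.
\end{theorem}

The factor $N^{C\log n}$ is responsible for the $\log\log N$ in their general bound. It cannot be deleted, because a group may have $N^{\Omega(\log n)}$ subgroups of order $n$. We prove that subgroups are the only reason for it.

\begin{theorem}\label{thm:count}
There is an absolute constant $C$ with the following property. Let $G$ be a group of order $N$, let $n,K\ge1$, and put $L=C\log^{52}(3K)$. To every $A\subset G$ with $\abs A=n$ and $\abs{AA^{-1}}\le Kn$, one can assign a subgroup $H(A)$ of order at most $n^{3/2}$ so that
\begin{enumerate}[(1)]
\item some right coset of $H(A)$ contains at least $e^{-L}\abs{H(A)}$ elements of $A$;
\item no subgroup is assigned to more than $N^{CK}(CK)^n$ sets.
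\end{enumerate}
\end{theorem}

The subgroup is supplied by a structure theorem. Given sets $X,W\subset G$, we say that $g$ is \emph{$W$-reachable in $X$} if there is a sequence $1=x_0,x_1,\ldots,x_\ell=g$ in $X$ with $x_{i-1}^{-1}x_i\in W$ for all $i$.

\begin{theorem}\label{thm:structure}
There is an absolute constant $C\ge1$ with the following property. Let $A$ be a nonempty subset of a finite group $G$ with $\abs{AA^{-1}}\le K\abs A$, and put $L=C\log^{52}(3K)$. There are a subgroup $H$, a symmetric set $\Sigma$ with $\abs\Sigma\le L$, and a set $X$ with $H\subset X=XH$, such that
\begin{enumerate}[(1)]
\item every element of $X$ is $(\Sigma\cup H)$-reachable in $X$;
\item $\abs X\ge e^{-L}\abs A$;
\item for every $X'\subset X$ there are $u,v\in G$ with $\abs{A\cap uX'v}\ge e^{-L}\abs{X'}$.
\end{enumerate}
\end{theorem}

For fixed $K$, Breuillard, Green, and Tao \cite{BGT} give a much more precise description of $A$. Their bounds are ineffective, however, and we need all $K$ up to $\log\abs A$. Schildkraut's results are effective, but the commuting sets they find have size only $\abs A^{o(1)}$, and they require $G$ to have no large alternating subquotient. The proof of Theorem \ref{thm:structure} uses neither of these works' main theorems.

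\subsection{Organization}

Section \ref{sec:prelim} lists the results we quote. In Section \ref{sec:approach} we explain the strategy and reduce Theorems \ref{thm:count} and \ref{thm:structure} to three lemmas, which are proved in Sections \ref{sec:metric}--\ref{sec:recover}. Section \ref{sec:ramsey} contains the applications to Cayley graphs, and Section \ref{sec:conclusion} discusses the remaining cases. Small subgroups are counted in Appendix \ref{sec:appendix}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Finite groups}

Besides the theorems of Sylow and Hall, we use three facts. The first two depend on the classification of finite simple groups, although we apply the second only to solvable groups. None is needed for Theorems \ref{thm:count} and \ref{thm:structure}.

\begin{theorem}[Aschbacher and Guralnick \cite{AG}]\label{thm:AG}
Every finite group is generated by two conjugate solvable subgroups. In particular, it is generated by a solvable subgroup and one further element.
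\end{theorem}

\begin{theorem}[Pyber \cite{Pyber}]\label{thm:pyber}
A finite group $Q$ has an abelian subgroup of order at least $\exp(c\sqrt{\log\abs Q})$, where $c>0$ is absolute.
\end{theorem}

\begin{lemma}[Thompson and Mann; see \cite{Mann} and {\cite[Lemma 2.8]{Sch}}]\label{lem:mann}
Let $p$ be prime. If $(\ZZ/p\ZZ)^r$ is not a subgroup of a finite group $G$, then $(\ZZ/p\ZZ)^{2r^2}$ is not a subquotient of $G$.
\end{lemma}

We bound the number of small subgroups by means of the following parameter.

\begin{definition}
For a finite $p$-group $P$, consider a series $P=P_0\ge\cdots\ge P_\ell=\{1\}$ of normal subgroups of $P$ with abelian quotients. Let $d_i$ be the least number of generators of $P_{i-1}/P_i$. The \emph{width} $w(P)$ is the minimum of $\sum_id_i$ over all such series. For a finite group $G$, let $w_p(G)$ be the width of a Sylow $p$-subgroup.
\end{definition}

A chief series shows that $w(P)\le\log_p\abs P$. By intersecting or projecting a series, we see that width does not increase on passing to subgroups or quotients. Hence $w_p(G')\le w_p(G)$ for every subquotient $G'$ of $G$. The next lemma is proved in Appendix \ref{sec:appendix}.

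\begin{lemma}\label{lem:subgroups}
Let $G$ have order $N$, and put $w=\max_pw_p(G)$. For every prime $p$,
\[\log\sigma_p(G)=O\big(\log N+w_p(G)\log w_p(G)\big),\qquad\log\sigma(G)=O(\log N+w\log w).\]
\end{lemma}

\subsection{Arithmetic combinatorics}

For subsets of a group, $AB$ is the product set, $A^k$ is the $k$-fold product set, and $A^{-1}$ is the set of inverses. A set is \emph{centered} if it is symmetric and contains $1$. All sets in this subsection are finite, and $A$ and $B$ are nonempty.

\begin{lemma}[Tao {\cite[Proposition 4.5]{Tao}}]\label{lem:tao}
If $\abs{AA^{-1}}\le K\abs A$, there is a centered set $B$ with $\abs B\ge\abs A/(2K)$ and $\abs{AB^kA^{-1}}\le2^kK^{2k+1}\abs A$ for all $k\ge1$.
\end{lemma}

The set constructed by Tao consists of the $x$ for which $\abs{A\cap Ax}$ is large, so it contains $1$.

\begin{lemma}[Sanders {\cite[Proposition 4.1]{Sanders}}, in the form of {\cite[Proposition 2.16]{Sch}}]\label{lem:sanders}
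Let $B$ be a centered subset of any group with $\abs{B^2}\le K\abs B$, and let $k$ be a positive integer. There is a centered set $V$ with $V^k\subset B^4$ and $\abs V\ge\exp(-O(k^2\log^22K))\abs B$.
\end{lemma}

We also use Ruzsa's covering lemma and a standard counting companion to it.

\begin{lemma}\label{lem:cover}
\begin{enumerate}[(1)]
\item There is a set $Z\subset A$ with $\abs Z\le\abs{AB^{-1}}/\abs B$ and $A\subset ZB^{-1}B$.
\item For any set $W$, at most $2\abs W$ elements $y$ satisfy $\abs{yB^{-1}\cap W}\ge\abs B/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), take $Z\subset A$ maximal such that the sets $zB^{-1}$ are disjoint. For (2), note that $\sum_y\abs{yB^{-1}\cap W}=\abs B\abs W$.
\end{proof}

\subsection{Metrics from functions}

Let $G$ be finite. We give $\RR^G$ the inner product $\ip{f,f'}=\sum_xf(x)f'(x)$, with norm $\norm f$, and write $\norm f_1=\sum_x\abs{f(x)}$. The group acts orthogonally by $(gf)(x)=f(g^{-1}x)$. Once a vector $\psi\in\RR^G$ is fixed, we set
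\[\abs g=\norm{g\psi-\psi},\qquad d(g,h)=\norm{g\psi-h\psi}=\abs{g^{-1}h},\qquad\cB(r)=\{g:\abs g\le r\}.\]
Thus $d$ is a left-invariant pseudometric, $\abs{g^{-1}}=\abs g$, and $\abs{gh}\le\abs g+\abs h$. The stabilizer $\cB(0)$ of $\psi$ is a subgroup, and $\cB(r)\cB(0)=\cB(r)$.

\subsection{Asymptotic notation}

Logarithms are natural unless a base is shown. All implied constants are absolute.

\section{Our approach, and a toy problem}\label{sec:approach}

\subsection{Homogeneous subgroups}

The graphs in Theorem \ref{thm:general} come from the random construction of \cite[Section 4]{CFPY}. Its non-abelian form, up to minor changes, is \cite[Construction 10.3]{Sch}. What is new here is its analysis.

\begin{construction}\label{constr}
Call a set $[x]=\{x,x^{-1}\}$ with $x\ne1$ a \emph{class}. The map $[x]\mapsto[x^2]$ permutes the classes of elements of order coprime to $6$, and fixes none of them. Along each cycle of this permutation, pair off consecutive classes, leaving at most one unpaired. From each pair, put exactly one class in $S$, chosen uniformly at random. Put each remaining class of $G$ in $S$ with probability $1/2$. All of these choices are independent.
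\end{construction}

Call $A\subset G$ \emph{admissible} if there is no $x\ne1$ of order coprime to $6$ with $x,x^2,x^4,x^8\in AA^{-1}$.

\begin{lemma}[\cite{CFPY,Sch}]\label{lem:constr}
In both Construction \ref{constr} and the uniformly random Cayley graph, a nonempty set $A$ is homogeneous with probability at most $2^{-(\abs{AA^{-1}}-3)/2}$. In Construction \ref{constr}, every homogeneous set is admissible.
\end{lemma}

\begin{proof}
If $AA^{-1}$ contains both classes of a pair, then $A$ is not homogeneous. Otherwise its classes, which number at least $(\abs{AA^{-1}}-1)/2$, are decided by independent fair coins. This gives the first claim. For the second, let $x\ne1$ have order coprime to $6$. Either $[x^2]$ is paired with $[x]$ or $[x^4]$, or it is unpaired, in which case $[x^4]$ is paired with $[x^8]$.
\end{proof}

As a toy problem, let us rule out homogeneous \emph{subgroups} $H$ of order at most $\log^2N$ that exceed the bound in Theorem \ref{thm:general}. An admissible subgroup has no element of prime order $p\ge5$. It is therefore generated by a Sylow $2$-subgroup and a Sylow $3$-subgroup, and there are at most $\sigma_2(G)\sigma_3(G)$ candidates. Each is homogeneous with probability at most $2^{-(\abs H-3)/2}$, and a union bound finishes the argument.

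\subsection{Adapting to sets of small doubling}

A set of size $n$ with $\abs{AA^{-1}}=Kn$ is homogeneous with probability about $2^{-Kn/2}$ at most. When $n$ is a large multiple of $\log N$, we can therefore afford to name $O(K)$ arbitrary elements of $G$ in describing $A$. We show that these elements, one subgroup, and $n\log K+O(n)$ further units of information suffice. Admissibility is used only to restrict the subgroup.

The subgroup will be the stabilizer of a vector whose orbit is locally of bounded dimension, in the following sense.

\begin{definition}
Let $D\ge100$ be an integer. A vector $\psi\in\RR^G$ is \emph{$D$-tame} if there is an orthogonal projection $\Pi$ of rank at most $D$ such that
\[\norm{g\psi-h\psi}^2\le D\norm{\Pi(g\psi-h\psi)}^2\qquad\text{for all }g,h\in\cB(1/D).\]
\end{definition}

The inequality has no additive error, so it carries information at arbitrarily small scales. This is how an exact subgroup will arise. We need three lemmas, in each of which $G$ is a finite group.

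\begin{lemma}[Tame vectors exist]\label{lem:metric}
Let $M$ be larger than a suitable absolute constant. Suppose that $V\subset G$ is centered and $Y\subset G$ is nonempty, with $\abs{VYV}\le1.001\abs Y$ and $\abs V\ge\abs Y/M$. Then there is a $D$-tame unit vector $\psi$, with $D=O(\log^2M)$, such that
\begin{enumerate}[(1)]
\item $\abs{\cB(D^{-3})}\ge\exp(-O(\log^{13}M))\abs Y$;
\item for every $X'\subset\cB(1/10)$ there are $u,v\in G$ with $\abs{V\cap uX'v}\ge M^{-O(1)}\abs{X'}$.
\end{enumerate}
\end{lemma}

\begin{lemma}[Tame balls need few generators]\label{lem:generators}
Let $\psi$ be $D$-tame, with stabilizer $H$. There is a symmetric set $\Sigma$ of size $O(D^5)$ such that every element of $\cB(D^{-3})$ is $(\Sigma\cup H)$-reachable in $\cB(1/10)$.
\end{lemma}

\begin{lemma}[A large subset nearly determines the set]\label{lem:recover}
Let $\abs G=N$, let $K,M\ge1$ and $n\ge4K$, and fix $A_0\subset G$ with $\abs{A_0}\ge n/M$. The number of sets $A\supset A_0$ with $\abs A=n$ and $\abs{AA^{-1}}\le Kn$ is at most
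\[N^{O(K+\sqrt K\log(2KM))}\,(2n+1)^{40K^2M^2}\,(2eK)^n.\]
\end{lemma}

The square root in the last lemma is important. We will have $\log M=O(\log^{52}3K)$, and the exponent of $N$ must remain $O(K)$.

\subsection{Proofs of Theorems \ref{thm:count} and \ref{thm:structure}}

\begin{proof}[Proof of Theorem \ref{thm:structure} assuming Lemmas \ref{lem:metric} and \ref{lem:generators}]
Let $B$ be given by Lemma \ref{lem:tao}. Then $\abs{B^2}\le(2K)^6\abs B$ and $\abs{B^9}\le(2K)^{20}\abs B$. Choose a positive integer $k=O(\log3K)$ with $1.001^k\ge(2K)^{20}$, and take $V$ from Lemma \ref{lem:sanders}. The sets $V^jBV^j$, for $0\le j\le k$, increase with $j$ and lie between $B$ and $B^9$. One of them, say $Y$, therefore satisfies $\abs{VYV}\le1.001\abs Y$. Also $\abs Y\ge\abs A/(2K)$, and $\abs V\ge\abs Y/M$ for some sufficiently large $M=\exp(O(\log^43K))$.

Take $\psi$ from Lemma \ref{lem:metric}, and $H$ and $\Sigma$ from Lemma \ref{lem:generators}. Then $\abs\Sigma=O(\log^{40}3K)$. Let $X$ consist of the elements that are $(\Sigma\cup H)$-reachable in $\cB(1/10)$. Clearly $H\subset X=XH$ and (1) holds. Since $X\supset\cB(D^{-3})$, so does (2).

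For (3), let $V'=V\cap uX'v$ be as in Lemma \ref{lem:metric}(2). The products $as^{-1}$, with $(a,s)\in A\times V'$, lie in $AB^4$, which has size at most $(2K)^9\abs A$. Some value $c$ is thus taken at least $(2K)^{-9}\abs{V'}$ times. It follows that
\[\abs{A\cap cuX'v}\ge\abs{A\cap cV'}\ge(2K)^{-9}M^{-O(1)}\abs{X'}\ge e^{-L}\abs{X'}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:count} assuming Theorem \ref{thm:structure} and Lemma \ref{lem:recover}]
If $n$ is bounded or $K>\log n$, take every $H(A)$ to be trivial and apply Theorem \ref{thm:cfpy}. We may thus assume that $n$ is large and $K\le\log n$. Let $L$ be as in Theorem \ref{thm:structure}; the conclusion only weakens if $L$ is later increased. Note that $1\le L=O(\sqrt K)$ and $e^{2L}\le n^{1/10}$.

For each $A$, fix $H,\Sigma,X$ as in Theorem \ref{thm:structure}. Property (3) gives $\abs H\le\abs X\le e^Ln\le n^{3/2}$. We count the sets $A$ that lead to a given $H$.

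There are $N^{O(L)}$ choices of $\Sigma$. Form a graph on the left cosets of $H$ by joining $xH$ to $xhsH$ for $h\in H$ and $s\in\Sigma$. Its degrees are at most $L\abs H$, and the cosets in $X$ induce a connected subgraph. Hence $X$ contains a connected union $X'\supset H$ of exactly $j=\lceil e^{-L}n/\abs H\rceil$ cosets. These are the vertices of a walk of length $2(j-1)$ starting at $H$, so the number of possibilities for $X'$ is at most
\[(L\abs H)^{2(j-1)}\le\exp\left(2e^{-L}n\,\frac{\log(L\abs H)}{\abs H}\right)\le\exp(2Le^{-L}n)\le e^n.\]
By property (3), there are $u,v\in G$ and a set $A_0\subset A\cap uX'v$ of size $\lceil e^{-2L}n\rceil\le2e^{-2L}n$. Since $\abs{X'}\le e^Ln$, the number of possibilities for $A_0$, given $X'$, is at most
\[N^2\binom{\abs{X'}}{\abs{A_0}}\le N^2\exp\big(2(1+3L)e^{-2L}n\big)\le N^2e^{2n}.\]
Now apply Lemma \ref{lem:recover} with $M=e^{2L}$. We have $\sqrt K\log(2KM)=O(K)$ and $(2n+1)^{40K^2M^2}\le e^n$. Multiplying the estimates, at most $N^{O(K)}(2e^5K)^n$ sets lead to $H$.

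Finally, property (3) with $X'=H$ gives $u,v$ with $\abs{A\cap uHv}\ge e^{-L}\abs H$. Put $H(A)=uHu^{-1}$, so that $uHv$ is a right coset of $H(A)$. A subgroup has at most $N$ conjugates, so this last step costs a factor of at most $N$.
\end{proof}

\section{Finding a tame vector}\label{sec:metric}

In this section we prove Lemma \ref{lem:metric}. We look for a function $\psi$ which is a Lipschitz function of averages of its own translates. The displacements $g\psi-h\psi$ are then controlled by a positive operator of trace one, and such an operator has few large eigenvalues. We obtain $\psi$ as the maximizer of a functional.

Several earlier ideas lie behind this argument. Smoothing by convolution to obtain a good metric goes back to Gleason \cite{Gleason} and is central in \cite{BGT}. Extracting a finite-dimensional space of functions from a growth condition is the theme of Kleiner's proof of Gromov's theorem \cite{Kleiner}. Optimizing a functional, one term of which ties the optimizer to the original set, is a device used by Gowers, Green, Manners, and Tao \cite{GGMT}.

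\subsection{A variational problem}

Throughout the section, put
\[m=\abs Y,\qquad\delta=10^{-3},\qquad\lambda=\delta^{-1}\log(8M),\qquad\Lambda=e^{3\delta\lambda}=(8M)^3,\qquad D=\lceil180\lambda^2\rceil.\]
Define $(Rf)(x)=\EE_{s\in V}f(xs)$. The operator $R$ is self-adjoint, has norm at most $1$, and commutes with the action of $G$. For a unit vector $\psi\ge0$, write
\[\phi(x)=\ip{x\psi,\psi},\qquad Z=\sum_{x\in G}\big(e^{\lambda\phi(x)}-1\big).\]
Then $0\le\phi\le1$, $\phi(1)=1$, $\phi(x^{-1})=\phi(x)$, and $\sum_x\phi(x)=\norm\psi_1^2$. By compactness, some nonnegative unit vector maximizes
\[J(\psi)=\frac1\lambda\log\frac Zm+\ip{R\psi,\psi}-\frac2\lambda\log\left(1+\frac{\norm\psi_1^2}m\right).\]
From now on, $\psi$ is such a maximizer. Define a symmetric probability measure $\nu$, a vector $\bar\psi$, and a set $U$ by
\[\nu(x)=\frac{e^{\lambda\phi(x)}-1}Z,\qquad\bar\psi=\sum_x\nu(x)\,x\psi,\qquad U=\{x:\phi(x)\ge0.99\}.\]

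\begin{lemma}\label{lem:estimates}
We have
\begin{equation}\label{eq:estimates}
\ip{R\psi,\psi}\ge1-3\delta,\qquad\norm\psi_1^2\le\Lambda m,\qquad Z\ge\Lambda^{-1}e^\lambda\big(m+\norm\psi_1^2\big).
\end{equation}
Moreover, $\nu(x)\le\Lambda/m$ for all $x$, and $\nu(U)\ge1-1/M$.
\end{lemma}

\begin{proof}
We compare $\psi$ with $\psi_0=m^{-1/2}1_Y$. For $s\in V$, the sets $Y$, $sY$ and $Ys$ lie in $VYV$, so $\abs{sY\cap Y}$ and $\abs{Ys\cap Y}$ are at least $(1-\delta)m$. Thus $\ip{R\psi_0,\psi_0}\ge1-\delta$, and the value of $Z$ at $\psi_0$ is at least $\frac12\abs Ve^{(1-\delta)\lambda}$. As $\norm{\psi_0}_1^2=m$, we obtain
\[J(\psi)\ge J(\psi_0)\ge2-2\delta-\lambda^{-1}\log(8M)=2-3\delta.\]
Since $\ip{R\psi,\psi}\le1$, this gives the third inequality in \eqref{eq:estimates}. Convexity gives $e^{\lambda\phi}-1\le e^\lambda\phi$. Hence $Z\le e^\lambda\norm\psi_1^2$, and
\[J(\psi)\le1+\ip{R\psi,\psi}-\lambda^{-1}\log\big(1+\norm\psi_1^2/m\big).\]
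This gives the other two.

Next, $\nu(x)\le e^\lambda/Z\le\Lambda/m$. Outside $U$, convexity gives $e^{\lambda\phi}-1\le2e^{0.99\lambda}\phi$. Therefore
\[\nu(G\setminus U)\le2e^{0.99\lambda}\norm\psi_1^2/Z\le2\Lambda e^{-0.01\lambda}=2(8M)^{-7}\le1/M.\qedhere\]
\end{proof}

The next lemma says that averaging $\psi$ against $\nu$ shrinks no distance by more than a factor of $2$.

\begin{lemma}\label{lem:EL}
For all $g,h\in G$, we have $\norm{g\psi-h\psi}\le2\norm{g\bar\psi-h\bar\psi}$.
\end{lemma}

\begin{proof}
Read $\norm\psi_1$ as $\sum_y\psi(y)$, so that $J$ is smooth near $\psi$. The derivative of $\phi(x)$ with respect to $\psi(y)$ is $\psi(x^{-1}y)+\psi(xy)$. Using $e^{\lambda\phi(x)}/Z=\nu(x)+1/Z$ and the symmetry of $\nu$, we find
\[\tfrac12\nabla J=\bar\psi+R\psi-\beta,\qquad\text{where }\ \beta=\frac{2\norm\psi_1}{\lambda(m+\norm\psi_1^2)}-\frac{\norm\psi_1}Z\]
is a constant function. By Lagrange multipliers, $\frac12\nabla J=\gamma\psi$ on the support of $\psi$, for some $\gamma\in\RR$. If $\psi(y)=0$, then $(\psi+t1_{\{y\}})/\sqrt{1+t^2}$ is a nonnegative unit vector for $t\ge0$, so $\nabla J(y)\le0$. Pairing the gradient with $\psi$ and using Lemma \ref{lem:estimates}, we get
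\[\gamma=\sum_x\nu(x)\phi(x)+\ip{R\psi,\psi}-\beta\norm\psi_1\ge0.99\left(1-\frac1M\right)+1-3\delta-\frac2\lambda\ge\frac32.\]
In particular $\gamma>0$, and the two first-order conditions combine into the pointwise identity
\[\gamma\psi=\max(\bar\psi+R\psi-\beta,\,0).\]
Translate this identity by $g$ and by $h$, and subtract. Since $t\mapsto\max(t-\beta,0)$ is $1$-Lipschitz,
\[\gamma\norm{g\psi-h\psi}\le\norm{g\bar\psi-h\bar\psi}+\norm{R(g\psi-h\psi)}\le\norm{g\bar\psi-h\bar\psi}+\norm{g\psi-h\psi}.\]
The lemma follows because $\gamma-1\ge1/2$.
\end{proof}

\subsection{Properties of the maximizer}

\begin{proof}[Proof of Lemma \ref{lem:metric}]
We verify the three assertions in turn.

\medskip\noindent\textbf{The vector $\psi$ is $D$-tame.}
Define $Qf=\sum_x\nu(x)\ip{x\psi,f}\,x\psi$. This operator is positive semidefinite and has trace $1$. Let $\Pi$ project onto the span of its eigenvectors with eigenvalue at least $1/D$. Then $\Pi$ has rank at most $D$, and $\ip{Qf,f}\le\norm{\Pi f}^2+\norm f^2/D$ for every $f$.

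Put $\omega(x)=e^{\lambda\phi(x)}/Z=\nu(x)+1/Z$. Since $\ip{x\psi,f}=\sum_y\psi(y)f(xy)$, the triangle inequality gives $\sum_x\ip{x\psi,f}^2\le\norm\psi_1^2\norm f^2$. By \eqref{eq:estimates}, $\norm\psi_1^2/Z\le\Lambda e^{-\lambda}\le1/D$. Hence, for every $f\in\RR^G$,
\begin{equation}\label{eq:omega}
\sum_x\omega(x)\ip{x\psi,f}^2\le\norm{\Pi f}^2+\frac2D\norm f^2\le2\norm f^2.
\end{equation}

Now let $g,h\in\cB(1/D)$ and $f=g\psi-h\psi$. We have $g\bar\psi-h\bar\psi=\sum_xc(x)\,x\psi$, where
\[c(x)=\nu(g^{-1}x)-\nu(h^{-1}x)=\frac{e^{\lambda\ip{x\psi,g\psi}}-e^{\lambda\ip{x\psi,h\psi}}}Z.\]
Both exponents are at most $\lambda\phi(x)+\lambda/D\le\lambda\phi(x)+1$. The mean value theorem thus gives $\abs{c(x)}\le e\lambda\,\omega(x)\abs{\ip{x\psi,f}}$. For any unit vector $f'$, the Cauchy--Schwarz inequality and \eqref{eq:omega} yield
\[\ip{g\bar\psi-h\bar\psi,f'}^2\le e^2\lambda^2\sum_x\omega(x)\ip{x\psi,f}^2\sum_x\omega(x)\ip{x\psi,f'}^2\le2e^2\lambda^2\left(\norm{\Pi f}^2+\frac2D\norm f^2\right).\]
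Since $8e^2\lambda^2\le D/3$, Lemma \ref{lem:EL} gives $\norm f^2\le\frac D3\norm{\Pi f}^2+\frac23\norm f^2$. Thus $\norm f^2\le D\norm{\Pi f}^2$, as required.

\medskip\noindent\textbf{The ball $\cB(D^{-3})$ is large.}
We use the sampling argument of Croot and Sisask \cite{CS}. Lemma \ref{lem:estimates} gives $\abs U\ge m/(2\Lambda)$. Since $\abs x^2=2-2\phi(x)$, every $x\in U^2$ has $\abs x^2\le0.08$ and hence $\phi(x)\ge1/2$. So $\abs{U^2}\le2\norm\psi_1^2\le2\Lambda m$.

Put $k=64D^6$. As $M$ is large, $k\le M/4$. For $g\in U$, let $\cT_g$ be the set of tuples $(y_1,\ldots,y_k)$ of elements of $U^2$ with
\[\norm[\Big]{\frac1k\sum_{i=1}^ky_i\psi-g\bar\psi}\le\frac2{\sqrt k}.\]
Draw $x_1,\ldots,x_k$ independently from $\nu$, and set $y_i=gx_i$. The $y_i\psi$ are independent unit vectors with mean $g\bar\psi$, so the displayed inequality fails with probability at most $1/4$. The probability that some $x_i$ lies outside $U$ is at most $k/M\le1/4$. No tuple has probability more than $(\Lambda/m)^k$, so $\abs{\cT_g}\ge\frac12(m/\Lambda)^k$.

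By averaging, some tuple belongs to $\cT_g$ for at least $\frac m{4\Lambda}(2\Lambda^2)^{-k}$ elements $g\in U$. If $g$ and $h$ are two of them, then Lemma \ref{lem:EL} gives $\abs{g^{-1}h}\le8/\sqrt k=D^{-3}$. Since $k\log\Lambda=O(\log^{13}M)$, this proves (1).

\medskip\noindent\textbf{Subsets of $\cB(1/10)$ correlate with $V$.}
Let $X'\subset\cB(1/10)$ be nonempty. For $x\in X'$,
\[\sum_y\psi(y)\,\EE_{s\in V}\psi(xys)=\ip{R\psi,x\psi}\ge\ip{R\psi,\psi}-\abs x\ge\frac12.\]
Averaging over $x$ gives
\[\sum_{y,z}\psi(y)\psi(z)\Pr_{x\in X',\,s\in V}[xys=z]\ge\frac12.\]
For some $y$ and $z$, the probability here is at least $1/(2\norm\psi_1^2)\ge1/(2\Lambda m)$. The equation $xys=z$ says that $z^{-1}xy=s^{-1}\in V$. Hence
\[\abs{V\cap z^{-1}X'y}\ge\frac{\abs{X'}\abs V}{2\Lambda m}\ge\frac{\abs{X'}}{2\Lambda M},\]
which proves (2).
\end{proof}

\section{Generating a ball with few elements}\label{sec:generators}

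We now prove Lemma \ref{lem:generators}. A new generator is needed at a given scale only if some element at that scale cannot be shortened by a smaller one. Such elements at widely separated scales point in essentially different directions, so there are few of them. This is a version of Gromov's short basis argument \cite{Gromov}. At each of the exceptional scales we use Chang's covering argument \cite{Chang}.

Fix a $D$-tame vector $\psi$, with projection $\Pi$ and stabilizer $H$. A \emph{scale} is a number $r=2^{-i}D^{-3}$ with $i$ a nonnegative integer. Call $r$ \emph{critical} if there is an element $g$ with $r/2<\abs g\le r$ such that $\abs{gh}\ge\abs g$ for every $h\in\cB(r/2)$.

\begin{lemma}\label{lem:critical}
There are $O(D^2\log D)$ critical scales.
\end{lemma}

\begin{proof}
For each critical scale $r$, choose a witness $g_r$ and define the unit vector $f_r=(g_r^{-1}\psi-\psi)/\abs{g_r}$. Tameness gives $\norm{\Pi f_r}^2\ge1/D$. If $r'<r$ are both critical, then $g_{r'}^{-1}\in\cB(r/2)$, and so
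\[\norm[\big]{\abs{g_r}f_r-\abs{g_{r'}}f_{r'}}=\abs{g_rg_{r'}^{-1}}\ge\abs{g_r}.\]
Squaring gives $\ip{f_r,f_{r'}}\le\abs{g_{r'}}/(2\abs{g_r})\le r'/r$.

Put $k=5D^2$, and suppose there are at least $k\lceil\log_2k\rceil$ critical scales. We can select $k$ of them, any two of which differ by a factor of at least $k$. The corresponding unit vectors $f_1,\ldots,f_k$ have pairwise inner products at most $1/k$. For nonnegative coefficients $c_i$, it follows that
\[\norm[\Big]{\sum_ic_if_i}^2\le\sum_ic_i^2+\frac1k\Big(\sum_ic_i\Big)^2\le2\sum_ic_i^2.\]
Splitting by sign gives $\norm{\sum_ic_if_i}^2\le4\sum_ic_i^2$ for all real coefficients. By duality, $\sum_i\ip{f_i,f}^2\le4$ for every unit vector $f$. Summing over an orthonormal basis of the image of $\Pi$, we reach the contradiction
\[5D=k/D\le\sum_i\norm{\Pi f_i}^2\le4D.\qedhere\]
\end{proof}

\begin{lemma}\label{lem:chang}
For each scale $r$ there is a set $\Sigma_r\subset\cB(r)$ of size at most $D^2$ with the following property. Every $g\in\cB(r)$ equals $w'hw^{-1}$, where $h\in\cB(r/2)$ and $w,w'$ are products of at most $D^2$ elements of $\Sigma_r$.
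\end{lemma}

\begin{proof}
Call a sequence $s_1,\ldots,s_j\in\cB(r)$ \emph{separated} if the $2^j$ products $s_j^{e_j}\cdots s_1^{e_1}$, with $e_i\in\{0,1\}$, have pairwise distances greater than $r/2$. Suppose there is such a sequence with $j=D^2$. Its products lie in $\cB(D^2r)\subset\cB(1/D)$. Their images under $g\mapsto\Pi(g\psi-\psi)$ lie in a Euclidean ball of radius $D^2r$ and dimension at most $D$, and are more than $r/(2\sqrt D)$ apart. Comparing volumes gives $2^{D^2}\le(1+4D^{5/2})^D$, which is false for $D\ge100$.

A longest separated sequence therefore has fewer than $D^2$ terms. Let $\Sigma_r$ be its set of terms, and $W$ its set of products. For $g\in\cB(r)$, appending $g$ destroys separation. Distances within $gW$ equal those within $W$, so $d(w',gw)\le r/2$ for some $w,w'\in W$. Take $h=(w')^{-1}gw$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:generators}]
Let $\Sigma$ be the union of $\Sigma_r\cup\Sigma_r^{-1}$ over the critical scales. By the two preceding lemmas, $\abs\Sigma=O(D^5)$. We claim that, for every scale $r$, each $g\in\cB(r)$ is $(\Sigma\cup H)$-reachable in $\cB(3D^2r)$. The case $r=D^{-3}$ proves the lemma.

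Since $G$ is finite, $\cB(r)=H$ for all sufficiently small $r$, and the claim holds there. Suppose it holds for $r/2$. By left translation, we can then pass from any $x$ to $xh$, for $h\in\cB(r/2)$, using steps in $\Sigma\cup H$ and staying within distance $\frac32D^2r$ of $x$.

If $r$ is not critical, each element of $\cB(r)\setminus\cB(r/2)$ can be strictly shortened by right multiplication by an element of $\cB(r/2)$. Iterating and reversing the resulting path shows that $g$ is $\cB(r/2)$-reachable in $\cB(r)$. Refining each step as above gives a path in $\cB(r+\frac32D^2r)\subset\cB(3D^2r)$.

If $r$ is critical, write $g=w'hw^{-1}$ as in Lemma \ref{lem:chang}. Follow the letters of $w'$, pass from $w'$ to $w'h$ as above, and then follow the letters of $w^{-1}$. The three parts of this path lie in the balls of radii $D^2r$, $\frac52D^2r$ and $2D^2r+r/2$, respectively. This completes the induction.
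\end{proof}

\section{Recovering a set from a large subset}\label{sec:recover}

In this section we prove Lemma \ref{lem:recover}. As in \cite{CFPY}, we reveal group elements at random and follow the components of an auxiliary graph. We reveal elements of $A$ in batches and use them in pairs. A batch of size $O(\sqrt K)$ then merges a constant proportion of the small components.

\begin{lemma}\label{lem:words}
Let $\abs A=n\ge4K$ and $\abs{AA^{-1}}\le Kn$, and let $A_0\subset A$ have size at least $n/M$. There is a set $T\subset A$ of size $O(K+\sqrt K\log(2KM))$ such that every element of $A$ is a product of at most $20KM$ elements of $A_0\cup T$ and their inverses.
\end{lemma}

\begin{proof}
\textbf{Removing unpopular elements.}
Put $q=n/(4K)\ge1$. Begin with $A_1=A$ and $\Delta=AA^{-1}$, and call $(a,b)\in A_1\times A_1$ \emph{live} if $ab^{-1}\in\Delta$. Repeat the following operations while possible. If $x\in\Delta$ is represented by fewer than $q$ live pairs, delete $x$ and $x^{-1}$ from $\Delta$. If $b\in A_1$ is the second entry of fewer than $n/8$ live pairs, delete $b$ from $A_1$.

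The set of live pairs stays symmetric. Each type of operation therefore destroys at most $n^2/4$ live pairs in total. At least $n^2/2$ live pairs remain, so $\abs{A_1}\ge n/2$.

By Lemma \ref{lem:cover}(1), $A_1$ is covered by at most $KM$ left translates of $A_0^{-1}A_0$. Partition it into at most $KM$ \emph{cells}, so that $b^{-1}c\in(A_0^{-1}A_0)^2$ whenever $b$ and $c$ share a cell. For $T\subset A_1$, let $\Gamma_T$ be the graph on $A_1$ joining $b$ and $c$ if they share a cell, or if
\[c=ba^{-1}t\quad\text{or}\quad c=ab^{-1}t\qquad\text{for some }a,t\in T.\]
These relations are symmetric in $b$ and $c$. Call a component \emph{small} if it has at most $q/4$ vertices.

\medskip\noindent\textbf{Leaving a small component.}
Fix $T$, a small component $\cC$, and $b\in\cC$. There are at least $n/8$ live pairs $(a,b)$. For each of them, the equation
\[ab^{-1}=a'(b')^{-1}\]
has at least $q$ solutions $(a',b')\in A_1\times A_1$. At most $q/4$ have $a'\in\cC$, and at most $q/4$ have $b'\in\cC$. Keep exactly $\lceil q/2\rceil\le q$ of the others. This gives a set $\cT$ of triples $(a,a',b')$ with $nq/16\le\abs\cT\le nq$, in which any two entries determine the third.

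Put $\theta=n/\sqrt K$. Call a value of the second or third entry \emph{heavy} if it occurs in that position in more than $\theta$ triples. At most $(\abs\cT/\theta)^2\le\abs\cT/4$ triples have both $a'$ and $b'$ heavy. So in one of these two positions, at least $\frac38\abs\cT$ triples have an entry that is not heavy. Project these triples onto the first position and that position. We obtain a set $F$ of at least $n^2/(200K)$ pairs $(a,t)$, in which each value of either coordinate occurs at most $\theta$ times. Since $b'=ba^{-1}a'$ and $a'=ab^{-1}b'$, adding both entries of any pair in $F$ to $T$ joins $b$ to a vertex outside $\cC$.

Form independent random subsets $T',T''\subset A_1$ by taking each element with probability $1/\theta$, and let $\xi=\abs{F\cap(T'\times T'')}$. Then $\EE\xi\ge1/200$. Splitting pairs of elements of $F$ according to which coordinates agree gives $\EE\xi^2\le3\EE\xi+(\EE\xi)^2$. Therefore
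\[\Pr[\xi>0]\ge\frac{(\EE\xi)^2}{\EE\xi^2}\ge\frac1{601}.\]

\medskip\noindent\textbf{Iterating.}
Use the same $T'$ and $T''$ for all small components. By Markov's inequality, $\abs{T'}+\abs{T''}>10^4\sqrt K$ with probability at most $1/5000$. Since $1/601-1/5000>1/1000$, we can add at most $10^4\sqrt K$ elements to $T$ so that at least a $1/1000$ proportion of the small components merge with another component. The number of small components is then multiplied by at most $1-1/2000$.

Starting from $T=\emptyset$, we eliminate all small components in $O(\log(2KM))$ rounds. At most $4n/q=16K$ components remain, and we add one vertex of each to $T$. A shortest path in $\Gamma_T$ has at most two vertices in each cell, and crossing an edge lengthens a word by at most $4$ letters. So every element of $A_1$ is a word of length at most $8KM+1$.

Finally, Lemma \ref{lem:cover}(1) gives $A\subset T_1A_1^{-1}A_1$ for some $T_1\subset A$ of size at most $2K$. After adding $T_1$ to $T$, every element of $A$ is a word of length at most $16KM+3\le20KM$.
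\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:recover}]
Given $A$, start with $Z=\emptyset$. While some $a\in A$ satisfies $\abs{aA_0^{-1}\cap ZA_0^{-1}}<\abs{A_0}/2$, add $a$ to $Z$. Each step enlarges $ZA_0^{-1}\subset AA^{-1}$ by more than $n/(2M)$ elements, so the process stops with $\abs Z\le2KM$. At that point
\[A\subset\big\{y\in G:\abs{yA_0^{-1}\cap ZA_0^{-1}}\ge\abs{A_0}/2\big\}.\]
The set on the right depends only on $A_0$ and $Z$. By Lemma \ref{lem:cover}(2), it has at most $2Kn$ elements.

To specify $A$, first choose the set $T$ of Lemma \ref{lem:words}, in $N^{O(K+\sqrt K\log(2KM))}$ ways. Next spell out each element of $Z$ as a word of length at most $20KM$. Since $\abs{A_0\cup T}\le n$, there are at most $(2n+1)^{40K^2M^2}$ ways to do this. Finally choose $n$ elements from a set of size at most $2Kn$, in at most $(2eK)^n$ ways.
\end{proof}

\section{Application: Ramsey Cayley graphs}\label{sec:ramsey}

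\subsection{The subgroup of an admissible set}

The following lemma is the approximate form of the observation that an admissible subgroup is generated by two of its Sylow subgroups. Its first step is a pigeonhole argument of the kind used in \cite[Lemma 4.5]{CFPY} and \cite[Section 11]{Sch}.

\begin{lemma}\label{lem:admissible}
In the setting of Theorem \ref{thm:count}, if $A$ is admissible, then $H(A)$ is generated by a $2$-subgroup, a $3$-subgroup, and $O(K)$ further elements.
\end{lemma}

\begin{proof}
Let $P\le H(A)$ be abelian of order coprime to $6$. By Theorem \ref{thm:count}(1) and averaging, there is $v\in G$ for which $B=Av^{-1}\cap P$ has size at least $e^{-L}\abs P$. Note that $BB^{-1}\subset AA^{-1}$. Consider the map
\[(b_0,b_1,b_2,b_3)\longmapsto(b_1b_0^{-2},\,b_2b_1^{-2},\,b_3b_2^{-2})\]
from quadruples in $B$ to triples in $P$. If $(b_i)$ and $(b_i')$ have the same image, the elements $x_i=b_i(b_i')^{-1}\in AA^{-1}$ satisfy $x_{i+1}=x_i^2$. Admissibility forces them all to be $1$. So the map is injective, $\abs B^4\le\abs P^3$, and $\abs P\le e^{4L}$.

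By Theorem \ref{thm:AG}, $H(A)$ is generated by a solvable subgroup $H_0$ and one element. Hall's theorem gives a subgroup $Q\le H_0$ whose order is the largest divisor of $\abs{H_0}$ coprime to $6$. Then $H_0$ is generated by $Q$, a Sylow $2$-subgroup, and a Sylow $3$-subgroup. Every abelian subgroup of $Q$ has order at most $e^{4L}$, so Theorem \ref{thm:pyber} gives $\log\abs Q=O(L^2)=O(K)$. The group $Q$ is generated by at most $\log_2\abs Q$ elements, and the lemma follows.
\end{proof}

\subsection{The union bound}

\begin{proof}[Proof of Theorem \ref{thm:general} and the upper bounds in Theorem \ref{thm:uniform}]
We treat the two theorems together, and may assume that $N$ is large. For Theorem \ref{thm:general}, draw $\Gamma$ from Construction \ref{constr}, put $\tau=\sigma_2(G)\sigma_3(G)$, and call a set a \emph{candidate} if it is admissible. For Theorem \ref{thm:uniform}, let $\Gamma$ be uniformly random, put $\tau=\sigma(G)$, and call every set a candidate. In both cases all homogeneous sets are candidates.

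Let $n=\lceil C_1\log(N\tau)\rceil$, where $C_1$ is a large absolute constant. A subgroup of order at most $\log^2N$ is generated by $O(\log\log N)$ elements. Hence $n=O(\log N\log\log N)$, and $n^{3/2}\le\log^2N$. By Theorem \ref{thm:count}, together with Lemma \ref{lem:admissible} in the first case, the number of candidates with $\abs A=n$ and $\abs{AA^{-1}}=Kn$ is at most
\[\tau N^{C_0K}(C_0K)^n,\]
where the absolute constant $C_0$ does not depend on $C_1$. Choose an integer $K_0\ge1$ such that $C_0K\le2^{K/8}$ for all $K\ge K_0$. Choose $C_1$ so that $\tau N^{C_0K}\le2^{Kn/8}$ for all $K\ge1$. By Lemma \ref{lem:constr}, the probability that some homogeneous set has $\abs A=n$ and $\abs{AA^{-1}}\ge K_0n$ is at most
\[\sum_{j\ge K_0n}2^{j/4}\,2^{-(j-3)/2}=o(1).\]

It remains to show that every set $A'$ of size $2K_0n$ has a subset $A$ with $\abs A=n$ and $\abs{AA^{-1}}\ge K_0n$. Fix $B\subset A'$ of size $\lceil n/2\rceil$ and start with $T=\emptyset$. While $\abs{TB^{-1}}<K_0n$, Lemma \ref{lem:cover}(2) provides $a\in A'$ with $\abs{aB^{-1}\cap TB^{-1}}<\abs B/2$. Adding $a$ to $T$ enlarges $TB^{-1}$ by more than $n/4$ elements, so the process stops with $\abs T\le4K_0$. As $n$ is large, we can extend $B\cup T$ to the required set $A$.

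Thus $\hom(\Gamma)<2K_0n=O(\log N+\log\tau)$ with probability $1-o(1)$. The second upper bound in Theorem \ref{thm:uniform} follows from Lemma \ref{lem:subgroups}, since $w_p(G)\le a$ for every $p$.
\end{proof}

\subsection{Particular families}

\begin{proof}[Proof of Theorem \ref{thm:order}]
Theorem \ref{thm:general} and Lemma \ref{lem:subgroups} give a Cayley graph with
\begin{equation}\label{eq:width}
\hom(\Gamma)=O(\log N+w\log w),\qquad w=\max(w_2(G),w_3(G)).
\end{equation}
Now use $w_2(G)\le a$ and $w_3(G)\le b$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:families}]
By \eqref{eq:width}, it suffices to check that $w\log w=O(\log N)$ in each family.

(a) Each prime divides $k!$ at most $k$ times. For the symmetric and alternating groups of degree $k$, we therefore have $w\le k$, while $\log N=\Theta(k\log k)$.

(b) Groups of prime order have $w\le1$, there are finitely many sporadic groups, and (a) covers the alternating groups. Let $G$ be of Lie type in characteristic $p\ge5$. Then $G$ is a quotient of a finite subgroup of $\GL_d(\overline{\FF}_p)$ with $d=O(\sqrt{\log N})$. Here we use the natural module for the classical groups, and a module of bounded dimension for the exceptional groups.

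For $\ell\in\{2,3\}$, a finite $\ell$-subgroup $P$ of $\GL_d(\overline{\FF}_p)$ consists of monomial matrices in some basis. This is because the representation is completely reducible, and irreducible representations of $\ell$-groups are induced from one-dimensional ones. The diagonal matrices in $P$ form an abelian normal subgroup with at most $d$ generators. The quotient embeds in the symmetric group of degree $d$, so has order at most $\ell^d$. Hence $w\le2d=O(\sqrt{\log N})$.

(c) Let $P$ be a Sylow $2$- or $3$-subgroup. By Lemma \ref{lem:mann}, each quotient of its derived series is generated by fewer than $2r^2$ elements. The $i$th derived subgroup lies in the $2^i$th term of the lower central series, so the derived length of $P$ is $O(\log\log N)$. Thus $w=O(r^2\log\log N)=O(\log N/\log\log N)$.
\end{proof}

\subsection{Sharpness in the uniform model}

The lower bound adapts Green's second moment argument for $\FF_2^a$ \cite{Green} to a prime that may grow with $N$.

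\begin{proof}[Proof of the lower bound in Theorem \ref{thm:uniform}]
Choose a prime $p$ with $p^a\mid N$, and let $G=\FF_p^a\times\ZZ/(N/p^a)\ZZ$. If $a\log a\le\log N$, the Erd\H{o}s--Szekeres bound suffices. Otherwise $a\to\infty$, and it is enough to find a clique of size $\Omega(a\log a)$ in $\FF_p^a$.

Put $h=\frac1{10}a\log a$. Choose $j$ with $p^{j-1}\le h<p^j$, so that $j=O(\log a)$, and let $k=\lfloor h/p^{j-1}\rfloor$. The set $A=\FF_p^{j-1}\times\{0,\ldots,k-1\}\subset\FF_p^j$ has $\abs A\ge h/2$ and $\abs{A-A}\le2h$. Let $\xi$ count the linear injections $f\colon\FF_p^j\to\FF_p^a$ for which $f(A)$ is a clique.

Take two independent uniformly random linear injections $f,f'$. There are at most $p^{ij}$ subspaces of $\FF_p^j$ of dimension $i$, and $f'$ maps any given one into the image of $f$ with probability at most $p^{i(j-a)}$. So the two images meet in dimension $i$ with probability at most $p^{i(2j-a)}$. In that event, $f(A-A)$ and $f'(A-A)$ share at most $\min(p^i,2h)$ classes, and none if $i=0$. For $i\ge1$ we have $\min(p^i,2h)\le\frac12ai\log_2p$, as one sees by treating $p^i\le\sqrt a$ and $p^i>\sqrt a$ separately. Therefore
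\[\frac{\EE\xi^2}{(\EE\xi)^2}\le1+\sum_{i\ge1}p^{i(2j-a/2)}=1+o(1),\]
and $\xi>0$ with probability $1-o(1)$.
\end{proof}

\section{Conclusion and open problems}\label{sec:conclusion}

Conjecture \ref{conj:alon} remains open in general. By Theorem \ref{thm:general}, a sequence of counterexamples must have superpolynomially many $2$-subgroups or $3$-subgroups of order at most $\log^2N$. The basic cases left are $\FF_2^a$ and $\FF_3^b$. For these groups Construction \ref{constr} is the uniformly random Cayley graph, and the proof just given shows that it is not Ramsey. A different construction is needed.

It would be interesting to know whether the vector spaces contain the whole of the remaining difficulty.

\begin{question}
Does Conjecture \ref{conj:alon} for the groups $\FF_2^a$ and $\FF_3^b$ imply it for all finite groups?
\end{question}

The elementary abelian subgroups of a group such as $\GL_d(\FF_2)$ overlap heavily, and we do not know how to combine good connection sets on each of them. A more modest aim is to simplify the quantity in Theorem \ref{thm:general}.

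\begin{question}
Does Theorem \ref{thm:general} remain true if $\sigma_2$ and $\sigma_3$ count only elementary abelian subgroups?
\end{question}

\appendix

\section{Counting small subgroups: proof of Lemma \ref{lem:subgroups}}\label{sec:appendix}

We begin with a standard computation in the cohomology of a cyclic group.

\begin{lemma}\label{lem:classes}
In a finite $p$-group $P$, the solutions of $x^p=1$ form at most $p^{w(P)}$ conjugacy classes.
\end{lemma}

\begin{proof}
Let $E$ be an abelian normal subgroup of $P$ with $d$ generators. By induction along a series defining $w(P)$, it suffices to show that at most $p^d$ classes of solutions lie above any one conjugacy class of $P/E$. Fix a solution $x$ above that class. Every other class above it meets the coset $Ex$.

Write $E$ additively, let $\alpha$ be conjugation by $x$ on $E$, and put $\mathcal N=1+\alpha+\cdots+\alpha^{p-1}$. For $y\in E$, we have $(yx)^p=1$ exactly when $\mathcal Ny=0$. Conjugation by $y'\in E$ replaces $y$ by $y+(1-\alpha)y'$. So the number of classes is at most the order of $\ker\mathcal N/(1-\alpha)E$. This abelian group has at most $d$ generators. It is killed by $p$, since $py=(p-\mathcal N)y\in(1-\alpha)E$ for $y\in\ker\mathcal N$. Its order is thus at most $p^d$.
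\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:subgroups}]
Put $h=\log^2N$. Let $\pi$ be a set of primes, and let $w_\pi=\max_{p\in\pi}w_p(G)$. We count the solvable subgroups $H$ of order at most $h$ whose order involves only primes in $\pi$.

Such a subgroup has a series $\{1\}=H_0\lhd H_1\lhd\cdots\lhd H_j=H$ with prime indices $p_1,\ldots,p_j\in\pi$. Since $\sum_pp^{-2}<1/2$, the sum of $(p_1\cdots p_j)^{-2}$ over all finite sequences of primes is less than $2$. So at most $2h^2$ sequences of indices are possible. Fix one of them.

Given $H_{i-1}$, the group $H_i/H_{i-1}$ is a subgroup of order $p_i$ in $N_G(H_{i-1})/H_{i-1}$, which is a subquotient of $G$. By Sylow's theorem and Lemma \ref{lem:classes}, there are at most $p_i^{w_\pi}$ such subgroups up to conjugacy. By induction on $i$, there are at most $h^{w_\pi}$ possibilities for the conjugacy class of $H$. The number of subgroups $H$ is therefore at most $2Nh^{w_\pi+2}$.

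Taking $\pi=\{p\}$ bounds $\sigma_p(G)$. Taking $\pi$ to be the set of all primes and applying Theorem \ref{thm:AG} gives $\sigma(G)\le2N^2h^{w+2}$. Finally, every integer $t\ge0$ satisfies $t\log\log N=O(\log N+t\log t)$, as one sees by comparing $t$ with $\sqrt{\log N}$. Both estimates follow.
\end{proof}

\end{document}
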